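# The Spanning Ratio of the Half-Space Proximal Graph is Unbounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-space proximal graph $\mathrm{HSP}(P)$ of a finite set $P\subset\mathbb{R}^2$ is a directed graph of outdegree at most $6$. Each point $p$ takes an edge to its nearest remaining point $q$, discards $q$ and everything closer to $q$ than to $p$, and repeats. In nearest neighbour search, the same graph is called the monotonic relative neighbourhood graph. Its spanning ratio was claimed to be at most $2\pi+1$ (Chávez et al., OPODIS 2005). Bose, Carmi, Couture, Smid and Xu (2007) found a gap in the proof, gave a lower bound of $3$, and asked whether any constant bound holds. We show that none does: there are sets of $n$ points in the plane with spanning ratio $\Omega(\sqrt{\log n}/\log\log n)$. We also prove an upper bound of $\exp(O(\sqrt{\log n\log\log n}))=n^{o(1)}$. The upper bound holds for every graph on a planar point set in which greedy routing always succeeds.

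## 1 Introduction

Many networks used in wireless routing and similarity search are built by letting each point choose a few neighbours by a local rule. A basic question about such a rule is how much it distorts distances. We weight each edge by its Euclidean length and write $d_G(s,t)$ for the length of a shortest directed path from $s$ to $t$ in a graph $G$. The *spanning ratio* of $G$ is the maximum of $d_G(s,t)/|st|$ over distinct vertices $s,t$. A rule produces *spanners* if this ratio is bounded by a constant over all point sets.

The Theta and Yao graphs choose one neighbour in each of several fixed cones, so all points must agree on a reference direction. The *half-space proximal graph* of Chávez, Dobrev, Kranakis, Opatrny, Stacho, Tejeda and Urrutia [7] needs only distances. A point $p$ scans the other points from nearest to farthest. It takes an edge to $w$ unless a neighbour it has already chosen is closer to $w$ than $p$ is. In the plane the outdegree is at most $6$. The graph is also *navigable*: for any vertices $u\neq t$, some edge $uv$ satisfies $|vt|<|ut|$.

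The same rule is central to graph-based nearest neighbour search. It appears in the work of Arya and Mount [2] and defines the monotonic relative neighbourhood graph of Fu, Xiang, Wang and Cai [8]. The HNSW index [9] applies it to a list of candidate neighbours.

Chávez et al. [7] stated that the directed graph has spanning ratio at most $2\pi+1$. Bose, Carmi, Couture, Smid and Xu [4] gave a counterexample to one step of the proof, although their experiments suggested that the statement might be true. They proved a lower bound of $3-\epsilon$ with six points, and obtained constant upper bounds for variants that discard less than a half-plane. They left open whether the half-space proximal graph is a spanner. It has continued to be described as one [11].

Navigability alone does not decide the question. Ruiz and Chávez [10] showed that navigable graphs in general metric spaces need not be spanners, and Aichholzer et al. [1] remark that greedy drawings may have unbounded spanning ratio. For the half-space proximal graph in the plane, we know of no earlier lower bound above $3$ and no sublinear upper bound. We answer the question in the negative and show that the worst-case ratio is $n^{o(1)}$. See Table 1.

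| Reference | Directed graph | Outdegree | Lower bound | Upper bound |
|---|---|---|---|---|
| [3], [5] | $\vec\Theta_4$ | $4$ | $7$ | $17$ |
| [6] | $\vec\Theta_6$ | $6$ | $5$ | $5$ |
| [4] | HSP | $6$ | $3$ | $O(n)$ (trivial) |
| This paper | HSP | $6$ | $\Omega(\sqrt{\log n}/\log\log n)$ | $\exp(O(\sqrt{\log n\log\log n}))$ |

*Table 1: Worst-case spanning ratios of some directed graphs on $n$ points in the plane.*

The lower bound also holds in every higher dimension and, after scaling, in the unit disk model of [7]. Like the claim in [7] and the question in [4], it concerns the directed graph. We do not determine whether the underlying undirected graph is a spanner.

The starting point of our upper bound is the analysis of the $\vec\Theta_6$-graph by Bose, De Carufel, Hill and Stuart [6]. They place a region between $s$ and $t$. A vertex inside it lets an induction split the pair. If the region is empty, then two candidate paths compete for the space around it, and any of their edges that crosses it pays a toll by halving the distance to $t$.

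Our upper bound applies this dichotomy at every vertex of a ring around $t$. The vertices with empty regions are so constrained that boundedly many greedy edges, joined by inductive paths, carry us through the ring.

In our lower bound, two competing paths enclose a thin empty wedge. Any edge that crosses the wedge goes sideways or backwards, and the sideways edges block all forward shortcuts. The paths can therefore be tilted slightly, which lengthens them, and the tilting can be repeated at many scales. Where a path stops, the construction resembles the lower bound in [6]: everything ahead of a vertex is hidden in a single cone, whose only edge makes almost no progress.

## 2 Preliminaries

We write $|pq|$ for Euclidean distance, and $x(p),y(p)$ for the coordinates of $p$. Directions are angles modulo $2\pi$, measured counterclockwise from the positive $x$-axis. A cone with a given apex is identified with its closed interval of directions, and does not contain the apex. A point set is in *general position* if no point is equidistant from two others.

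Given a point $p$ and a finite set $S\not\ni p$, the *selection from $p$ in $S$* scans $S$ in order of increasing distance from $p$. It keeps $w$ unless some point $q$ kept earlier satisfies $|qw|<|pw|$, in which case $q$ *blocks* $w$. This inequality is equivalent to

$$2\langle q-p,\,w-p\rangle>|pq|^2. \tag{1}$$

The graph $\mathrm{HSP}(P)$ has an edge $pw$ for each $w$ kept by the selection from $p$ in $P\setminus\{p\}$. It is navigable, since every target is either kept or blocked.

For the lower bound it is easier to work with cones. Fix a sufficiently small $\gamma>0$. The *frame* with *axis* $\nu$ consists of the five cones bounded by the directions

$$\nu\pm2\gamma,\qquad \nu\pm(\pi/2+\gamma),\qquad \nu+\pi .$$

The cone $[\nu-2\gamma,\nu+2\gamma]$ is *narrow*. The other four are *wide*, and each has aperture $\pi/2-\gamma$.

A *framed set* is a finite set $Q$ in general position with a frame at each point, such that no point lies on a cone boundary of another. Different points may have different axes. The graph $G(Q)$ is obtained by running the selection from $p$ in $Q\cap A$, separately for every $p\in Q$ and every cone $A$ of $p$.

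**Observation 1.** *If a cone $A$ of $p$ contains a point of $Q$ within distance $D$ of $p$, then all edges from $p$ in $A$ have length at most $D/\gamma$. A narrow cone has at most one edge.*

*Proof.* The nearest point $q$ of $Q\cap A$ is kept. If $w\neq q$ is also kept, then (1) gives $2|pw|\cos\angle qpw\le|pq|$. The cosine is at least $\sin\gamma\ge\gamma/2$. In a narrow cone it exceeds $1/2$, which contradicts $|pw|>|pq|$. ∎

The next lemma shows that the half-space proximal graph can simulate arbitrary frames.

**Lemma 1.** *Let $Q$ be a framed set. For every sufficiently small $\epsilon>0$, each $p\in Q$ can be replaced by a cluster of five points within $2\epsilon$ of $p$, so that the resulting set $P$ is in general position and has the following property. If an edge of $\mathrm{HSP}(P)$ goes from the cluster of $p$ to the cluster of $q\ne p$, then $pq$ is an edge of $G(Q)$.*

*Proof.* Let $p$ have axis $\nu$. Place its cluster on the circle of radius $\epsilon$ about $p$, in the directions $\nu$, $\nu\pm4\gamma$ and $\nu\pm(\pi-2\gamma)$. The Voronoi cells of these five points are exactly the five cones of $p$. The cell $A_u$ of a cluster point $u$ is bounded by its bisectors with its two neighbours on the circle.

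Let $u,v$ be neighbours on the circle. If their angular distance is $4\gamma$, then every third cluster point is at angular distance at least $8\gamma$ from one of them. Otherwise their angular distance is $\pi-6\gamma$, and every third point is at angular distance $\pi-2\gamma$ from one of them. So every third point is strictly farther than $|uv|$ from $u$ or from $v$, and cannot block $v$. Hence $u$ keeps both of its neighbours.

For small $\epsilon$, the selection from $u$ scans its own cluster first, and then the other clusters in order of the distance of their centres from $p$. The points kept in its own cluster block the whole cluster of $q$ if $q\notin A_u$, and none of it if $q\in A_u$.

Now consider the points $q\in Q\cap A_u$ in order. By induction and the general position of $Q$, one of two things happens. If $q$ is blocked in $G(Q)$, its whole cluster is blocked. If $q$ is kept in $G(Q)$, the first point of its cluster is kept and blocks the other four.

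All inequalities used are strict, so they survive a sufficiently small perturbation of $P$ into general position. ∎

## 3 Lower Bound

**Theorem 1.** *For every sufficiently large $n$, there is a set $P$ of $n$ points in general position in the plane such that $\mathrm{HSP}(P)$ has spanning ratio $\Omega(\sqrt{\log n}/\log\log n)$.*

Here and in Section 5, the notation $O(\cdot)$ hides absolute constants and $\gamma$ is smaller than a suitable absolute constant. We set

$$\sigma:=\gamma/10,\qquad \mu:=\gamma^4,\qquad r:=\gamma^7,\qquad \omega:=\gamma^{12}.$$

The parameter $\sigma$ is the slope by which paths are tilted, and $\mu$ is the size of the gaps between them. The radius $r$ separates near points from far ones, and $\omega$ bounds all positional errors.

We will build thin framed sets that are expensive to traverse from left to right. The expense is certified by a potential $F:Q\to\mathbb{R}$. An edge $pq$ is *safe* if $F(q)-F(p)\le|pq|$. A cone is *short* if it contains a point of $Q$ within distance $r$ of its apex, and *long* otherwise.

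**Definition 1 (Cable).** For $\rho\ge1$, a *$\rho$-cable* is a framed set $Q$ with a potential $F$ and a distinguished point, the *head*, such that:

- **(C1)** The Hausdorff distance between $Q$ and $[0,1]\times\{0\}$ is at most $\omega$. The head is within $\omega$ of $(1,0)$, has axis $0$, and has no point of $Q$ in its narrow cone.
- **(C2)** $|F(p)-\rho\,x(p)|\le\rho\omega$ for all $p\in Q$.
- **(C3)** Every edge of $G(Q)$ is safe.
- **(C4)** Every long cone, except the narrow cone of the head, is wide and contains no direction of $(-2\gamma,2\gamma)$.

Condition (C4) controls the edges that appear when a cable becomes part of a larger set. The main step is the following.

**Lemma 2.** *Let $\kappa:=(1-2\mu)\sqrt{1+\sigma^2}$ and $M:=\lceil2/\omega\rceil$. If $Q$ is a $\rho$-cable with $\rho\le1/(20\gamma)$, then there is a $\kappa\rho$-cable with at most $4M|Q|$ points.*

Note that $1+\sigma^2/4\le\kappa\le2$. We first derive the theorem.

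*Proof of Theorem 1.* Take equally spaced points from $(0,0)$ to $(1,0)$, at spacing less than $\omega$ and all with axis $0$. Perturb them slightly to obtain a framed set. Let $F:=x$, and let the last point be the head. Every other point has its successor in its narrow cone, so this is a $1$-cable with $O(1/\omega)$ points.

Apply Lemma 2 until $\rho>1/(20\gamma)$. This takes $O(\gamma^{-2}\log(1/\gamma))$ steps, each of which multiplies the size by $O(\gamma^{-12})$. The final cable $Q$ therefore satisfies

$$\log|Q|=O(\gamma^{-2}\log^2(1/\gamma)).$$

Let $s,t\in Q$ be within $\omega$ of $(0,0)$ and $(1,0)$. Summing (C3) along a path and applying (C2) gives

$$d_{G(Q)}(s,t)\ge F(t)-F(s)\ge\rho(1-4\omega).$$

Now apply Lemma 1. For small $\epsilon$, an edge between two clusters is at least half as long as the corresponding edge of $G(Q)$. Hence $\mathrm{HSP}(P)$ has spanning ratio at least $\rho/3\ge1/(60\gamma)$.

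Given $n$, choose $\gamma:=c\log\log n/\sqrt{\log n}$, with the constant $c$ large enough that $|P|\le n$. Add $n-|P|$ points in general position at distance more than $n$ from $P$. Each old point scans them last, so the edges between old points do not change. Any path from $P$ through a new point is longer than $n>\rho$. ∎

We now turn to Lemma 2. For $0\le j\le M$, let $z_j:=(j,0)$ if $j$ is even and $z_j:=(j,\sigma)$ if $j$ is odd. For $0\le j<M$, *fork $j$* consists of an *upper leg* from $z_j$ to $z_j+(1,\sigma)$ and a *lower leg* from $z_j$ to $z_j+(1,-\sigma)$. One leg ends at $z_{j+1}$. The other ends at a point $e_j$, which we call the *tip*. See Figure 1.

```
                  e_1
                 /
           z_1 <           z_3 ...
          /      \        /
    z_0 <         z_2   <
          \               \
           e_0             e_2
```

*Figure 1: The first three forks, with the vertical scale exaggerated. Each leg carries a copy of $Q$.*

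The framed set $Q'$ consists of the following *pieces*.

- Each leg of fork $j$ carries a copy of $Q$, together with its frames. The copy is placed by the orientation-preserving similarity that sends $(0,0)$ and $(1,0)$ to the points of the leg with abscissae $j+\mu$ and $j+1-\mu$. This similarity scales by $\kappa$ and rotates by $\pm\theta$, where $\theta:=\arctan\sigma$. The image of $p\in Q$ has potential $F':=\kappa(j\rho+F(p))$.
- Each tip $e_j$ is a point with potential $F':=\kappa\rho(j+1)$. Its axis is $\pi+2\gamma$ if it ends an upper leg, and $\pi-2\gamma$ otherwise.
- The new head is $h':=z_M+(1,0)$, with axis $0$ and potential $F':=\kappa\rho M$.

Finally, translate each piece by at most $\omega$ so that $Q'$ is a framed set. This is possible because each degeneracy involving more than one piece is a non-trivial polynomial condition on the translations.

Relative to fork $j$, a point is *earlier* if it belongs to a fork of smaller index. It is *later* if it belongs to a fork of larger index or equals $h'$. The tip $e_j$ belongs to fork $j$. Let $W_j$ be the wedge $\{z_j+(X,Y):|Y|\le\sigma X\}$.

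**Observation 2.** *Points in different pieces are at distance at least $\sigma\mu$. The points of fork $j$ and all later points lie within $O(\omega)$ of $W_j$. Earlier points have abscissa at most $j+\omega$.*

*Proof.* Each copy is within Hausdorff distance $O(\omega)$ of its trimmed leg. The two trimmed legs of a fork are $2\sigma\mu$ apart, and the abscissae of any other two pieces differ by at least $\mu-O(\omega)$. The second statement follows from $W_{j+1}\subset W_j$, and the third is immediate. ∎

Let $\varphi$ be the continuous function that equals $\kappa\rho j$ on $[j-\mu,j+\mu]$ for $0\le j\le M$, is linear between these intervals, and is constant on each side beyond them. It is non-decreasing, with slope at most $2\rho$. By (C1) and (C2),

$$F'(p)=\varphi(x(p))+O(\rho\omega)\qquad\text{for all }p\in Q'. \tag{2}$$

We say that $w$ is *ahead* of $p$ if the direction of $w-p$ lies in $(-\pi/2+5\gamma,\ \pi/2-5\gamma)$.

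**Claim 1.** *An edge $pw$ of $G(Q')$ is safe if $|pw|\ge r$ and $w$ is not ahead of $p$.*

*Proof.* We have $x(w)-x(p)\le5\gamma|pw|$. Therefore

$$
\begin{aligned}
F'(w)-F'(p)&\le10\rho\gamma|pw|+O(\rho\omega)&&\text{by (2),}\\
&\le|pw|/2+r/2&&\text{since }\rho\le1/(20\gamma),\\
&\le|pw|. &&\qquad∎
\end{aligned}
$$

Call a cone of $Q'$ *good* if it satisfies both of the following.

- **(a)** All of its edges are safe.
- **(b)** It contains a point of $Q'$ within distance $2$ of its apex, or it is wide and contains no direction of $(-2\gamma,2\gamma)$.

We will show that the narrow cone of $h'$ is empty and that all other cones are good. This implies Lemma 2, as follows.

The set $Q'$ has $2M|Q|+M+1\le 4M|Q|$ points and is within Hausdorff distance $1$ of $[0,M+1]\times\{0\}$. Its head is within distance $1$ of $(M+1,0)$. By (2), $|F'(p)-\kappa\rho\,x(p)|\le2\kappa\rho$ for all $p$. Divide all coordinates and potentials by $M+1$. Since $2/(M+1)\le\omega\le r$, conditions (C1) and (C2) hold with $\kappa\rho$ in place of $\rho$. Moreover, (a) gives (C3) and (b) gives (C4).

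**Claim 2.** *The image of a short cone of $Q$ is good.*

*Proof.* It contains a point within distance $2r$ of its apex, so (b) holds. By Observation 1, its edges have length at most $2r/\gamma<\sigma\mu$. Up to this distance the selection sees only points of the same copy. Each edge is therefore the image of an edge of $G(Q)$. It remains safe because lengths and potential differences are both scaled by $\kappa$. ∎

The next claim is the reason for using two legs. A long cone that is rotated towards the forward direction always faces the other leg, where it finds a nearly vertical edge.

**Claim 3.** *The image of a long wide cone of $Q$ is good.*

*Proof.* Let $A$ be the image, with apex $p$. By symmetry, assume that $p$ is on the upper leg of fork $j$, and move the origin to $z_j$. Then $p$ is within $O(\omega)$ of $(\xi,\sigma\xi)$ for some $\xi\in[\mu,1-\mu]$.

Every point of $Q'\cap A$ is at distance at least $r$ from $p$. So by Claim 1, condition (a) holds if no edge in $A$ leads to a point ahead of $p$. By Observation 2, no earlier point is ahead of $p$. By (C4), $A$ contains no direction of $(\theta-2\gamma,\theta+2\gamma)$. We distinguish two cases.

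**Case 1: $A$ contains no direction of $(-\pi/2+5\gamma,\ \theta-2\gamma]$.** Then $A$ misses $(-2\gamma,2\gamma)$, so (b) holds. A point of $A$ ahead of $p$ would have direction in $[\theta+2\gamma,\pi/2)$. It would lie at least $r\sin2\gamma-O(\omega)$ above the line $y=\sigma x$. Since $r\gamma=\gamma^8$, it would not be within $O(\omega)$ of $W_j$, contradicting Observation 2. Hence (a) holds.

**Case 2: $A$ contains such a direction.** Then $A=[\beta-\pi/2+\gamma,\ \beta]$ with $-\pi/2+5\gamma<\beta\le\theta-2\gamma\le-1.9\gamma$. Consequently,

$$[-\pi/2-0.9\gamma,\ -\pi/2+5\gamma]\ \subset\ A\ \subset\ [-\pi+6\gamma,\ -1.9\gamma]. \tag{3}$$

Let $H:=2\sigma\xi$ be the vertical distance between the legs at abscissa $\xi$. Note that $H\ge\gamma^5/5$. The lower copy has a point within $O(\omega)$ of $(\xi,-\sigma\xi)$, and this point is in $A$ by (3). The nearest point $q$ of $Q'\cap A$ thus satisfies

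$$|pq|\le H+O(\omega), \tag{4}$$

which proves (b).

Let $w\in Q'\cap A$ be any point that is not earlier, and write $w-p=(X,-Y)$. We claim that

$$Y\ge19\sigma|X|\qquad\text{and}\qquad Y\ge H-\sigma|X|-O(\omega). \tag{5}$$

The first inequality follows from (3), as does $Y\ge r\gamma$. Together they rule out $Y\le\sigma|X|+O(\omega)$. So $w$ belongs to no piece on the upper leg. For the same reason, if the upper leg ends at $z_{j+1}$, then $w$ is not a later point. Two possibilities remain.

- If $w$ belongs to a piece on the lower leg, then $Y=H+\sigma X+O(\omega)$.
- If $z_{j+1}=(1,-\sigma)$ and $w$ is later, then $y(w)\le-\sigma+\sigma(x(w)-1)+O(\omega)$. This gives $Y\ge2\sigma-\sigma X-O(\omega)$, and $2\sigma\ge H$.

This proves (5).

Now write $q-p=(a,-b)$. By (4) we have $x(q)\ge\xi/2$, so $q$ is not earlier. Then (5) gives

$$b\ge H-\sigma|a|-O(\omega)\ge0.99H .$$

Substituting the first of these inequalities into $a^2+b^2\le H^2+O(\omega H)$ yields

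$$|a|\,(|a|-2\sigma H)\le O(\omega H).$$

Since $\sigma^2H\ge\gamma^7/500$ and $\omega=\gamma^{12}$, this forces $|a|\le3\sigma H$. In particular, $q$ is not ahead of $p$.

Finally, suppose that $w\in Q'\cap A$ is ahead of $p$. By (5), $Y\ge H-Y/19-O(\omega)$, so $Y\ge0.94H$. Then

$$
\begin{aligned}
2\langle q-p,\,w-p\rangle=2(aX+bY)&\ge2Y\left(0.99H-\tfrac{3}{19}H\right)&&\text{by (5) and }|a|\le3\sigma H,\\
&\ge1.5H^2&&\text{since }Y\ge0.94H,\\
&>|pq|^2&&\text{by (4).}
\end{aligned}
$$

By (1), $q$ blocks $w$. Hence (a) holds. ∎

By (C4), Claims 2 and 3 cover every cone of every copy except the narrow cone of its head. These cones, and the cones of $h'$ and of the tips, are treated in Section 5.

## 4 Upper Bound

In this section we prove the following theorem, which applies in particular to $\mathrm{HSP}(P)$.

**Theorem 2.** *Every navigable directed graph on $n$ points in the plane has spanning ratio at most $\exp(O(\sqrt{\log n\log\log n}))$.*

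In [6], a hexagonal norm makes it free to split a pair at any vertex of a parallelogram between its endpoints. A navigable graph has no preferred directions on which to base such a norm. We use a slightly superlinear function of Euclidean distance instead, so that splitting a pair into substantial parts saves enough to pay for a small detour.

Fix $\alpha\in(0,1]$ and define

$$\eta:=\alpha/10,\qquad m:=\left\lceil20\alpha^{-1/2}\,(120\alpha^{-3/2})^{1/\alpha}\right\rceil,\qquad K:=24m/\alpha .$$

**Lemma 3.** *Let $G$ be a navigable directed graph on a finite planar point set. Suppose that $G$ contains the edge $uv$ whenever $0<|uv|\le1$. Then $d_G(s,t)\le|st|+K|st|^{1+\alpha}$ for all vertices $s,t$.*

*Proof.* We use induction on the rank of $|st|$. If $|st|\le1$, the edge $st$ suffices. Otherwise let $K':=K|st|^\alpha\ge K$, and rescale so that $|st|=1$. The induction hypothesis becomes

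$$d_G(u,v)\le|uv|+K'|uv|^{1+\alpha}\qquad\text{whenever }|uv|<1. \tag{6}$$

We call an application of (6) a *jump* of length $|uv|$. It is enough to show that $d_G(s,t)\le K'$.

The *ring* is the set of vertices $u$ with $1/2<|ut|\le1$. For $u$ in the ring, define the region

$$R(u):=\{w:\ |wt|>1/2\ \text{ and }\ |uw|\le(1+\eta)(|ut|-|wt|)\}.$$

We call $u$ *exposed* if it is the only vertex in $R(u)$. By the triangle inequality, $w\in R(u)$ implies $R(w)\subset R(u)$. Hence a vertex of $R(u)$ nearest to $t$ is exposed.

Partition the plane into $m$ equal sectors about $t$, and let $\delta:=2\pi/(m\sqrt\eta)$.

**Claim 4.** *Two exposed vertices in the same sector are at distance at most $\delta$.*

*Proof.* Let $u\neq w$ be such vertices, with $\Delta:=|ut|-|wt|\ge0$, and let $\psi:=\angle utw\le2\pi/m$. Since $w\notin R(u)$, we have $\Delta<|uw|/(1+\eta)$. By the law of cosines,

$$|uw|^2=\Delta^2+4\,|ut|\,|wt|\sin^2(\psi/2)\le\frac{|uw|^2}{(1+\eta)^2}+\psi^2 .$$

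For $\eta\le1/10$ we have $1-(1+\eta)^{-2}\ge\eta$. Therefore $|uw|\le\psi/\sqrt\eta\le\delta$. ∎

We have $m\delta\le20/\sqrt\alpha$, and the choice of $m$ gives $\delta^\alpha\le\alpha^{3/2}/120$. Thus

$$\delta<1\qquad\text{and}\qquad m\delta^{1+\alpha}\le\alpha/6. \tag{7}$$

Start at $s$, and repeat the following round while the current vertex $u$ is in the ring.

1. Jump to an exposed vertex $u'\in R(u)$.
2. Jump to an exposed vertex $u''$ that is nearest to $t$ among those in the sector of $u'$.
3. Follow an edge from $u''$ to a vertex strictly closer to $t$.

On leaving the ring, make a final jump to $t$, of length at most $1/2$. Any of these jumps may have length zero.

The distance to $t$ never increases. After a round, the current vertex is closer to $t$ than every exposed vertex of the sector just used. No sector is used twice, so there are at most $m$ rounds.

By the definition of $R(u)$, the jumps of step 1 have total length at most $(1+\eta)/2<1$. Each jump of step 2 has length at most $\delta$ by Claim 4. Each edge of step 3 has length at most $2$. So (6) applies to every jump, and the jumps and edges together have length at most $1.05+3m\le4m$.

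Summing over the lengths $\ell$ of all jumps, we obtain

$$
\begin{aligned}
\sum\ell^{1+\alpha}&\le\left(\tfrac{1+\eta}{2}\right)^{1+\alpha}+\left(\tfrac12\right)^{1+\alpha}+m\delta^{1+\alpha}&&\text{by superadditivity,}\\
&\le2^{-\alpha}(1+\eta)^2+\alpha/6&&\text{by (7),}\\
&\le e^{-0.49\alpha}+\alpha/6&&\text{since }\eta=\alpha/10,\\
&\le1-\alpha/6&&\text{since }e^{-0.49\alpha}\le1-\alpha/3\text{ on }[0,1].
\end{aligned}
$$

Therefore $d_G(s,t)\le4m+K'(1-\alpha/6)\le K'$, because $K'\alpha/6\ge4m$. ∎

*Proof of Theorem 2.* We use the standard device of treating very short distances separately. Fix $s\ne t$ and scale so that $|st|=n^2$. Let $G'$ be obtained from $G$ by adding all edges of length at most $1$. It is navigable, so Lemma 3 gives $d_{G'}(s,t)\le n^2(1+Kn^{2\alpha})$.

A shortest path in $G'$ has fewer than $n$ edges. Replace each added edge $uv$ on it by a path of $G$ along which the distance to $v$ strictly decreases. Such a path has fewer than $n$ edges, each of length at most $2$. The replacements add at most $2n^2$ in total, so

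$$d_G(s,t)/|st|\le3+Kn^{2\alpha}.$$

Since $\log K=O(\alpha^{-1}\log(2/\alpha))$, the choice $\alpha:=\sqrt{\log\log n/\log n}$ proves the theorem. ∎

## 5 Remaining Cases for the Lower Bound Proof

We return to the framed set $Q'$ of Section 3. Section 5.1 treats the heads and Section 5.2 treats the tips.

### 5.1 The heads

All other points of $Q'$ lie to the left of $h'$, at distance more than $r$. The narrow cone of $h'$ is therefore empty. Its wide cones miss $(-2\gamma,2\gamma)$, and their edges are safe by Claim 1, so they are good.

**Claim 5.** *The narrow cone of the head of each copy is good.*

*Proof.* Let $p$ be the head of a copy in fork $j$, and let $A$ be its narrow cone. Then $A\supset[-1.9\gamma,1.9\gamma]$, and

$$x(p)=j+1-\mu+O(\omega),\qquad F'(p)=\kappa\rho(j+1)+O(\rho\omega).$$

We find a point in $A$ according to where the leg of $p$ ends.

- If it ends at $e_j$, then $e_j$ is in $A$, at distance at most $2\mu$.
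- If it ends at $z_{j+1}$ with $j+1<M$, then one leg of fork $j+1$ is collinear with it. The copy on that leg has a point in $A$ at distance at most $2\mu\sqrt{1+\sigma^2}+O(\omega)\le2\mu+2\mu\sigma^2$.
- If it ends at $z_M$, then $h'$ is in $A$, at distance at most $2$.

This proves (b). By Observation 1, the only edge in $A$ goes to the nearest point $q$.

In the first two cases $x(q)\le j+1+\mu+3\mu\sigma^2$. In the third, $\varphi\le\kappa\rho(j+1)$ everywhere. So in all cases (2) gives

$$F'(q)-F'(p)\le6\rho\mu\sigma^2+O(\rho\omega)\le\sigma\mu,$$

where we used $\rho\sigma\le1/200$. By (C1), $q$ is not in the same copy as $p$. Hence $|pq|\ge\sigma\mu$ by Observation 2, and the edge is safe. ∎

### 5.2 The tips

**Claim 6.** *All five cones of each tip are good.*

*Proof.* By symmetry, assume that $e:=e_j$ ends an upper leg. Set $H:=2\sigma$, so that $e$ is within $\omega$ of $z_{j+1}+(0,H)$. The narrow cone of $e$ is $[\pi,\pi+4\gamma]$, and its wide cones are

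$$[\pi+4\gamma,\ 3\pi/2+3\gamma],\qquad A:=[-\pi/2+3\gamma,\ 2\gamma],\qquad[2\gamma,\ \pi/2+\gamma],\qquad[\pi/2+\gamma,\ \pi].$$

The head of the copy on the same leg lies within distance $2\mu$ of $e$, in direction $\pi+\theta+O(\omega/\mu)$. It is therefore in the narrow cone. The wide cones other than $A$ miss $(-2\gamma,2\gamma)$. So (b) holds for the four cones other than $A$.

Every point to the right of $e$ is a later point. Those in fork $j+1$ are lower than $e$. All the others are at least $1-O(\omega)$ to the right of $e$ and at most $O(\omega)$ higher. Hence every point ahead of $e$ lies in the interior of $A$. All edges from $e$ have length at least $\sigma\mu\ge r$, so Claim 1 gives (a) for the four cones other than $A$.

It remains to consider $A$.

**Case $j=M-1$.** The only point in $A$ is $h'$. It is within distance $2$ of $e$ and has the same potential, so $A$ is good.

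**Case $j<M-1$.** Let $w\in Q'\cap A$, and write $w-e=(X,-Y)$. Then $w$ is a later point, so it lies within $O(\omega)$ of $W_{j+1}$. This gives

$$X>0\qquad\text{and}\qquad Y\ge H-\sigma X-O(\omega). \tag{8}$$

Since $4\gamma H>\mu$, the upper copy of fork $j+1$ has a point with $X=4\gamma H+O(\omega)$ and $Y=H-\sigma X+O(\omega)$. This point lies in $A$, which proves (b). It also shows that the nearest point $q=e+(a,-b)$ of $Q'\cap A$ satisfies

$$a^2+b^2\le(1+16\gamma^2)H^2+O(\omega H).$$

By (8), $b\ge H-\sigma a-O(\omega)\ge0.99H$. Substituting, we obtain

$$a\,(a-2\sigma H)\le16\gamma^2H^2+O(\omega H),$$

which forces $a\le4.5\gamma H$. Thus $q-e=|eq|(\sin\tau,-\cos\tau)$ with $\tau<5\gamma$. So $q$ is not ahead of $e$, and the edge $eq$ is safe by Claim 1.

Since $q\in A$, we also have $\tau\ge3\gamma$. For every other $w\in Q'\cap A$,

$$
\begin{aligned}
\frac{\langle q-e,\,w-e\rangle}{|eq|}=X\sin\tau+Y\cos\tau&\ge X(\sin\tau-\sigma)+H\cos\tau-O(\omega)&&\text{by (8),}\\
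&\ge0.9H&&\text{since }\sin\tau>\sigma,\\
&>|eq|/2 .
\end{aligned}
$$

By (1), $q$ blocks $w$. Hence $eq$ is the only edge in $A$, and $A$ is good. ∎

Every cone of $Q'$ is now accounted for. This completes the proof of Lemma 2, and hence of Theorem 1.
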